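\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[df]{Example}

\newcommand{\gt}{\mathfrak}
\newcommand{\fk}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
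\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Complete commutative families]{Complete commutative families for enveloping algebras, unipotent invariants, and Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson algebra, Enveloping algebra, Commutative subalgebra, Finite $W$-algebra}
\subjclass[2020]{17B63, 17B35, 53D17}

\begin{abstract}
Let $\gt g$ be an algebraic Lie algebra over a field of characteristic zero. Vinberg and Yakimova proved that every prime Poisson quotient of $\cS(\gt g)$ contains a complete family of commuting functions. We prove the corresponding statement for every prime quotient of $\cU(\gt g)$. For quotients without zero-divisors, we extend both results to the invariants of an arbitrary subalgebra of $\gt g$ consisting of ad-nilpotent elements. As an application, we obtain complete families on all irreducible Poisson subvarieties of Slodowy slices and in all completely prime quotients of finite $W$-algebras. We also answer a question of Vinberg and Yakimova by exhibiting affine symplectic varieties that have no complete family.
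\end{abstract}
\maketitle

\section*{Introduction}

This paper is concerned with the size of commutative subalgebras in Poisson algebras and in their non-commutative counterparts. We work over an arbitrary field $\fk$ of characteristic zero. Lie algebras denoted by Gothic letters are finite-dimensional. The following terminology allows us to treat the two settings together.

\begin{df}\label{types}
A {\it classical} algebra is a Poisson algebra of finite transcendence degree without zero-divisors. A {\it quantum} algebra is an associative algebra $\cP$ with an exhaustive filtration $\fk=\cP_0\subset\cP_1\subset\ldots$ whose associated graded algebra is commutative and finitely generated; here we set $\{a,b\}:=ab-ba$. In both cases, the words {\it commute}, {\it commutative}, and {\it centre} refer to the bracket $\{\,,\,\}$.
\end{df}

For instance, prime Poisson quotients of the symmetric algebra $\cS(\gt g)$ are classical, and quotients of the enveloping algebra $\cU(\gt g)$ are quantum. We write $\Dim$ for the Gelfand--Kirillov dimension. For a classical algebra it is the transcendence degree. If $\cP$ is a prime quantum algebra, then its ring of fractions $\Quot\cP$ is simple Artinian, and the centre of $\Quot\cP$ is a field, denoted by $Z(\cP)$.

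\begin{df}
The {\it rank} $\rk\cP$ of a classical algebra is the maximal rank of a matrix $(\{f_i,g_j\})$ with $f_i,g_j\in\cP$. The rank of a prime quantum algebra is $\rk\cP:=\Dim\cP-\trdeg Z(\cP)$. Put
$$
l(\cP):=\Dim\cP-\tfrac12\rk\cP .
$$
For a subalgebra $\cR\subset\cP$, let $c(\cR)$ be the largest number of algebraically independent pairwise commuting elements of $\cR$. We say that $\cP$ contains a {\it complete family} if $c(\cP)\ge l(\cP)$.
\end{df}

In a classical algebra, the differentials of commuting elements span an isotropic subspace, so that $c(\cP)\le l(\cP)$.

\begin{df}
A Lie subalgebra $\gt n\subset\cP$ is {\it unipotent} if the derivation $\{x,\cdot\}$ of $\cP$ is locally nilpotent for each $x\in\gt n$. We denote by $\cP^{\gt n}$ the centraliser of $\gt n$ in $\cP$ and by $\cP(\gt n)$ the associative subalgebra generated by $\gt n$.
\end{df}

If a subalgebra $\gt n\subset\gt g$ consists of ad-nilpotent elements, then its image in a quotient of $\cS(\gt g)$ or $\cU(\gt g)$ is unipotent. We denote the image by the same letter. Our main theorem reads as follows.

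\begin{thm}\label{main}
Let $\cP$ be a quotient of $\cS(\gt g)$ by a prime Poisson ideal or of $\cU(\gt g)$ by a completely prime ideal. Then, for every subalgebra $\gt n\subset\gt g$ consisting of ad-nilpotent elements,
$$
c(\cP^{\gt n})\ge l(\cP)-\tfrac12\rk\cP(\gt n).
$$
This is an equality for quotients of $\cS(\gt g)$ and, if $\gt g$ is algebraic, for quotients of $\cU(\gt g)$.
\end{thm}

It will be deduced from two statements, each of which holds in greater generality.

\begin{thm}\label{quant}
Let $\cP$ be a quotient of $\cU(\gt g)$ by an arbitrary prime ideal. Then
$$
c(\cP)\ge l(\cP)=\tfrac12\big(\Dim\cP+\trdeg Z(\cP)\big),
$$
with equality if $\gt g$ is algebraic.
\end{thm}

\begin{thm}\label{transfer}
Let $\cP$ be any classical algebra or any quantum domain, and let $\gt n\subset\cP$ be a unipotent Lie subalgebra. Then $c(\cP^{\gt n})=c(\cP)-\frac12\rk\cP(\gt n)$.
\end{thm}

For quotients of $\cS(\gt g)$ and $\gt n=0$, Theorem~\ref{main} is due to Vinberg and Yakimova \cite[Theorem~2]{VY}. Their result, which we use, extends Sadetov's proof \cite{Sad} of the Mishchenko--Fomenko conjecture and implies the complete integrability of coisotropic Hamiltonian actions. Later Yakimova \cite{Y} proved that $c(\cU(\gt g))=(\dim\gt g+\ind\gt g)/2$ for every $\gt g$, the reductive case being due to Rybnikov \cite{Ryb}. She singled out two further problems, concerning quotients and subrings of invariants of $\cU(\gt g)$. The first was deferred to another paper, which to our knowledge has not appeared. For the second, \cite[Section~4]{Y} gives the bound
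\begin{equation}\label{bound}
c(\cU(\gt g)^{\gt n})\le \tfrac12(\dim\gt g+\ind\gt g)-\tfrac12(\dim\gt n-\ind\gt n)
\end{equation}
and notes that it is attained for certain commutative and Heisenberg ideals. By Theorem~\ref{transfer}, it is attained for every subalgebra $\gt n$ of ad-nilpotent elements. For non-algebraic $\gt g$, we do not determine the exact value of $c(\cP)$ in Theorem~\ref{quant}.

Theorem~\ref{quant} is proved for semisimple Lie algebras in Section~\ref{ss} and in general in Section~\ref{ind}. The induction is modelled on \cite{Sad,VY,Y}; similar reductions for enveloping algebras occur in the work on the Gelfand--Kirillov conjecture \cite{McC,Ng}. Since a prime quotient need not have an integral associated graded algebra, we control dimensions by the growth estimates of Section~\ref{growth}. Theorem~\ref{transfer} needs a different method, because $\gt n$ is not assumed to be an ideal of anything. We move a commutative subalgebra along a Hamiltonian flow and pass to the limit. Limits of commutative subalgebras have been used before in the study of the argument shift method, see \cite{Sh}.

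Section~\ref{appl} contains the applications. The principal one is Theorem~\ref{W}, where $\gt g^*$ is replaced by a Slodowy slice and $\cU(\gt g)$ by a finite $W$-algebra.

\section{Growth and leading terms}\label{growth}

Let $\bA_k$ be the algebra with generators $p_1,q_1,\ldots,p_k,q_k$, where $\{p_i,q_j\}=\delta_{ij}$ and the other brackets vanish. It is a polynomial Poisson algebra in the classical setting and the Weyl algebra in the quantum one. It has no proper non-zero ideals stable under the bracket, and all its derivations respecting the bracket are inner.

A quantum algebra $\cP$ is Noetherian, $d=\Dim\cP$ is an integer, and $\dim\cP_n$ lies between two positive multiples of $n^d$. In particular, $\Dim$ is additive on tensor products. If $\cP$ is prime, each non-zero ideal contains a regular element. We shall also use three standard results.

\begin{itemize}
\item[(R1)] Minimal primes of a Noetherian $\mathbb Q$-algebra are stable under all derivations \cite[3.3.3]{Dix}. Hence such an algebra is prime if, for some set of derivations, any two non-zero stable ideals have a non-zero product.
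\item[(R2)] If an Ore localisation of a Noetherian ring at regular elements is simple, then every non-zero ideal of the ring meets the set of denominators \cite[2.1.16]{MR}. We apply this to the tensor product of a central simple algebra with a simple algebra, which is simple.
\item[(R3)] (The Gabber--Joseph inequality, see \cite[Chapter~9]{KL}.) If $\gt g$ is algebraic and $N$ is a finitely generated $\cU(\gt g)$-module, then $\Dim(\cU(\gt g)/\Ann N)\le 2\Dim N$. Neither side is affected by an extension of the ground field.
\end{itemize}

Let $a_1,\ldots,a_r$ be commuting algebraically independent elements of an algebra $\cR$, and let $V\ni1$ be a finite-dimensional subspace of $\cR$. Suppose that $w_1,\ldots,w_m\in V^n$ are left linearly independent over $\fk[a_1,\ldots,a_r]$. Multiplying them by the monomials of degree at most $n$ in the $a_i$, we obtain $m\binom{n+r}{r}$ linearly independent elements of $(V+\sum\fk a_i)^{2n}$. Therefore
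\begin{equation}\label{count}
m\le n^{\Dim\cR-r+o(1)} .
\end{equation}
The next lemma gives an estimate in the opposite direction. Its proof is a Gr\"obner basis argument. The field $L$ is not required to be central.

\begin{lm}\label{groebner}
Let a quantum algebra $\cT$ and a field $L$ be $\fk$-subalgebras of the same associative algebra. Put $e(L):=\limsup_n\log_n\dim_L(L\cT_n)$. Then $\Dim\cT\le\trdeg L+e(L)$.
\end{lm}

\begin{proof}
Choose $x_1,\ldots,x_m\in\cT$, of degrees $d_i>0$, whose symbols generate $\gr\cT$. For $\alpha\in\mathbb Z_{\ge0}^m$, put $x^\alpha=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$ and $\|\alpha\|=\sum d_i\alpha_i$. The $x^\alpha$ with $\|\alpha\|\le n$ span $\cT_n$. Order the exponents first by $\|\alpha\|$ and then lexicographically. Call $\alpha$ {\it reducible} if $x^\alpha\in\sum_{\beta<\alpha}Lx^\beta$. The monomials with irreducible exponents are left linearly independent over $L$. Multiplication on the right by $x_i$ shows that the set of reducible exponents is stable under addition of $\mathbb Z_{\ge0}^m$. By Dickson's lemma, it has finitely many minimal elements for the componentwise order.

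For each minimal reducible $\mu$, fix a relation $x^\mu=\sum_{\beta<\mu}c_{\mu\beta}x^\beta$ with $c_{\mu\beta}\in L$. For all $i,j$, write $x_ix_j-x_jx_i$ as an $\fk$-linear combination of the $x^\beta$ with $\|\beta\|<d_i+d_j$. Give $x_i$ the weight $M^md_i+M^{m-i}$, where $M$ is a large integer. Then in these finitely many relations each $x^\beta$ has smaller weight than $x^\mu$ or $x_ix_j$, respectively. Let $E\subset L$ be the $\fk$-span of $1$ and the $c_{\mu\beta}$.

We claim that a word of weight at most $k$ in the $x_i$ lies in $\sum_\gamma E^kx^\gamma$, the sum being over irreducible exponents of weight at most $k$. Indeed, the letters of a word can be permuted modulo an $\fk$-linear combination of words of smaller weight. So we may assume that the word is either an irreducible monomial or begins with one of the $x^\mu$. In the second case, it is a left $E$-linear combination of words of smaller weight. The claim follows by induction on $k$.

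Thus $\dim\cT_n\le\dim E^{Cn}\cdot\dim_L(L\cT_{Cn})$ for a constant $C$. Finally, $\dim E^k=O(k^{\trdeg L})$.
\end{proof}

\begin{cor}\label{rank}
If $\cP$ is a prime quantum algebra and $Z=Z(\cP)$, then $\rk\cP=\Dim_Z(Z\cP)$.
\end{cor}

\begin{proof}
We have $e(Z)=\Dim_Z(Z\cP)$. Let $\zeta_1,\ldots,\zeta_r\in Z$ be algebraically independent, and choose a regular $b\in\cP$ with all $b\zeta_i\in\cP$. If $w_j\in\cP_n$ are linearly independent over $Z$, then the elements $b^n\zeta^\gamma w_j$ with $|\gamma|\le n$ are linearly independent over $\fk$ and lie in $\cP_{Cn}$. Hence $r+e(Z)\le\Dim\cP$. In particular, $\trdeg Z$ is finite. Lemma~\ref{groebner} gives the other inequality.
\end{proof}

The following lemma is related to Abhyankar's inequality for valuations and to \cite[Satz~5.7]{BK}. We need it for filtrations that are unbounded below and have infinite-dimensional terms.

\begin{lm}\label{leading}
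Let $\cR$ be a classical or quantum algebra with an exhaustive separated increasing $\mathbb Z$-filtration such that $\cR_{\le i}\cR_{\le j}$ and $\{\cR_{\le i},\cR_{\le j}\}$ lie in $\cR_{\le i+j}$. Suppose that the associated graded algebra $\gr\cR$ is a domain of the same type as $\cR$. If $A\subset\cR$ is a commutative subalgebra, then $\gr A$ is commutative and
$$
\Dim\gr\cR-\Dim\gr A\le\Dim\cR-\Dim A .
$$
\end{lm}

\begin{proof}
Commutativity is clear. Put $\cT=\gr\cR$ in the quantum case. In the classical case, let $\cT$ be the polynomial ring on a transcendence basis of $\gr\cR$, with the Poisson bracket ignored. In either case $\cT$ has a filtration as in Definition~\ref{types}. Choose homogeneous elements $v_1=1,v_2,\ldots,v_s\in\gr\cR$ whose span $V$ satisfies $\cT_n\subset V^n$ for all $n$, and lift them to $\cR$.

Let $L=\Quot\gr A$. The left $L$-space $LV^n\subset\Quot\gr\cR$ has a basis consisting of $n$-fold products of the $v_i$. The corresponding products of the lifts are left linearly independent over $A$, since the leading part of a relation would be a non-trivial relation over $\gr A$. By \eqref{count}, $e(L)\le\Dim\cR-\Dim A$. Now apply Lemma~\ref{groebner}.
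\end{proof}

\begin{prop}
Theorems~\ref{quant} and \ref{transfer} imply Theorem~\ref{main}.
\end{prop}

\begin{proof}
For a prime Poisson quotient $\cP$ of $\cS(\gt g)$, we have $c(\cP)=l(\cP)$ by \cite[Theorem~2]{VY}. For a quotient of $\cU(\gt g)$, use Theorem~\ref{quant} instead. Then apply Theorem~\ref{transfer}.
\end{proof}

\begin{ex}
The assumption on $\gt n$ cannot be omitted. Let $\gt g=\langle t,x,y\rangle$ with $[t,x]=x$, $[t,y]=y$, $[x,y]=0$, and let $\gt n=\fk t$. Then $l(\cS(\gt g))=2$ and $\rk\cS(\gt n)=0$, whereas $\cS(\gt g)^{\gt n}=\fk[t]$.
\end{ex}

\section{Geometric consequences and applications}\label{appl}

In this section $\fk$ is algebraically closed. Its results are not used in the rest of the paper. We begin with a refinement of the theorem on coisotropic actions.

\begin{cor}\label{prescribed}
Let $\cP$ be a classical algebra containing a complete family, and let $h_1,\ldots,h_s\in\cP$ be commuting elements with locally nilpotent derivations $\{h_i,\cdot\}$. Then they lie in a commutative subalgebra of transcendence degree $l(\cP)$.
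\end{cor}

\begin{proof}
The $h_i$ span a unipotent Lie algebra $\gt n$ with $\rk\cP(\gt n)=0$. Adjoin them to the commutative subalgebra of $\cP^{\gt n}$ provided by Theorem~\ref{transfer}.
\end{proof}

For a coisotropic Hamiltonian action on an affine symplectic variety $M$, this applies both to $\fk[M]$ and to the algebra of Noether integrals, by \cite[Theorem~1]{VY}. For unipotent groups, coisotropy can be replaced by a necessary and sufficient condition.

\begin{cor}\label{iff}
Let a unipotent group $N$ act in a Hamiltonian way, with arbitrary corank, on an irreducible affine symplectic variety $M$. Then $\fk[M]$ contains a complete family if and only if $\fk[M]^N$ does.
\end{cor}

\begin{proof}
Put $\cP=\fk[M]$ and $\dim M=2n$. For generic $x\in M$, let $m=\dim\gt nx$ and $\delta=\dim(\gt nx\cap(\gt nx)^\perp)$. Then $\rk\cP(\gt n)=m-\delta$. As $N$ is unipotent, $\fk(M)^N=\Quot\fk[M]^N$. By Rosenlicht's theorem, the Hamiltonian vector fields of the regular invariants span $(\gt nx)^\perp$. Thus $\Dim\cP^{\gt n}=2n-m$ and $\rk\cP^{\gt n}=2n-m-\delta$, whence $l(\cP^{\gt n})=n-\frac12\rk\cP(\gt n)$. Compare this with Theorem~\ref{transfer}.
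\end{proof}

In particular, $\fk[T^*Y]^N$ contains a complete family for every smooth irreducible affine $N$-variety $Y$, because $\fk[Y]$ provides one in $\fk[T^*Y]$.

In \cite[Section~2]{VY}, the existence of a complete family on every affine symplectic variety is posed as an open problem. The answer is negative. The example is the Poisson analogue of the generic quantum tori of McConnell and Pettit \cite{MP}.

\begin{prop}\label{torus}
Let $\lambda$ be an invertible skew-symmetric $2n\times2n$ matrix over $\fk$ whose entries above the diagonal are linearly independent over $\mathbb Q$. Equip $M=(\fk^\times)^{2n}$ with the symplectic structure $\{x_i,x_j\}=\lambda_{ij}x_ix_j$. Then any two commuting rational functions on $M$ are algebraically dependent.
\end{prop}

\begin{proof}
We have $\{x^\alpha,x^\beta\}=\lambda(\alpha,\beta)x^{\alpha+\beta}$, where $\lambda(\alpha,\beta)=\sum_{i<j}\lambda_{ij}(\alpha_i\beta_j-\alpha_j\beta_i)$. This number vanishes only if $\alpha,\beta\in\mathbb Z^{2n}$ are linearly dependent. Let $v(f)$ be the lexicographically largest exponent of a Laurent polynomial $f$, and extend $v$ and the leading coefficient multiplicatively to $\fk(M)^\times$. The difference $\{f,g\}/(fg)-\lambda(v(f),v(g))$ is zero or has $v<0$. This is clear for Laurent polynomials, and it follows for rational functions because both terms are additive with respect to products in each argument.

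Suppose that $\{f,g\}=0$. Then the bracket vanishes on $L=\fk(f,g)$, so $v(L^\times)$ has rank at most $1$. Take $2n-1$ monomials whose exponents are linearly independent modulo $\mathbb Q\,v(L^\times)$. In a polynomial in these monomials with coefficients in $L$, different terms have different values of $v$. Hence the monomials are algebraically independent over $L$, and $\trdeg L\le1$.
\end{proof}

The trivial action on this $M$ has corank $2n$. So the existence of a complete family of rational functions in corank $0$ and $2$, proved in \cite[Theorems~3 and 4]{VY}, fails in every higher corank.

\medskip

Now let $\gt g$ be semisimple and $(e,h,f)$ an $\gt{sl}_2$-triple in $\gt g$, possibly zero. Let $\cW_0$ be the Poisson algebra of regular functions on the Slodowy slice $e+\gt g_f\subset\gt g\cong\gt g^*$, and let $\cW_1$ be the finite $W$-algebra of $(\gt g,e)$. The Kazhdan filtration makes $\cW_1$ a quantum algebra with $\gr\cW_1=\cW_0$.

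\begin{thm}\label{W}
Let $\cQ$ be a quotient of $\cW_0$ by a prime Poisson ideal or of $\cW_1$ by a completely prime ideal. Then $\cQ$ contains a complete family. In particular, each of $\cW_0$ and $\cW_1$ contains $(\dim\gt g_e+\rk\gt g)/2$ algebraically independent commuting elements.
\end{thm}

The question whether $\cW_0$ contains a complete family was studied by Dinar \cite{Din}, who settled it for a family of distinguished nilpotent elements by the argument shift method. In type $A$, one has the Gelfand--Tsetlin subalgebra of $\cW_1$, see \cite{FMO}.

The proof relies on Losev's decomposition theorem, which we recall. Let $2r$ be the dimension of the adjoint orbit of $e$. Consider three graded $\fk[\hbar]$-algebras, where $\deg\hbar=1$.
\begin{itemize}
\item $\cU_\hbar$ is generated by $\gt g$ with the relations $xy-yx=\hbar^2[x,y]$, and $\deg x=i+2$ if $[h,x]=ix$.
\item $\cW_\hbar$ is the Rees algebra of $\cW_1$. It has an $\fk[\hbar]$-basis of ordered monomials $w^\gamma$ in finitely many generators of positive degree.
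\item $\bA_\hbar$ is the Weyl algebra with the relations $p_iq_j-q_jp_i=\hbar^2\delta_{ij}$, $1\le i,j\le r$. Its generators have suitable integer degrees with $\deg p_i+\deg q_i=2$. We label them so that $\deg q_i\ge1$.
\end{itemize}
Let $\widehat\cU$ be the completion of $\cU_\hbar$ at the graded maximal ideal generated by $\hbar$ and all $x-(e,x)$, $x\in\gt g$. By \cite[Section~3.3]{L1} and \cite[Section~2.3]{L2}, there is an $\fk^\times$-equivariant isomorphism of topological $\fk[[\hbar]]$-algebras between $\widehat\cU$ and the completion of $\bA_\hbar\otimes_{\fk[\hbar]}\cW_\hbar$ consisting of all formal series in the monomials $\hbar^kq^\alpha p^\beta w^\gamma$. We identify these two algebras.

\begin{proof}[Proof of Theorem~\ref{W}]
Let $\cQ$ be a quotient of $\cW_\epsilon$, where $\epsilon\in\{0,1\}$, and put $\cB=\bA_r\otimes\cQ$. This is a domain. Grade it by {\it weight}, giving $\cQ$ the weight $0$ and $p_i,q_i$ the weights $\deg p_i-1$, $\deg q_i-1$. Both the product and the bracket preserve weights. The formal sums $\sum_{j\le j_0}b_j$, with $b_j\in\cB$ of weight $j$, form a domain $\widehat\cB$ with a bracket. It is filtered, and hence topologised, by the highest weight.

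A monomial $\hbar^kq^\alpha p^\beta w^\gamma$ of degree $n$ has weight $n-k-|\alpha|-|\beta|-\deg w^\gamma$. For fixed $n$, only finitely many such monomials have weight greater than a given number. Therefore the substitution $\hbar=\epsilon$ gives a continuous map from the degree $n$ part of $\widehat\cU$ to $\widehat\cB$. These maps respect products and take $\hbar^{-2}(ab-ba)$ to the bracket: this holds for finite sums of monomials and extends by continuity. Restricting to $\cU_\hbar$, we get a homomorphism to $\widehat\cB$ from $\cU_\hbar/(\hbar-\epsilon)$, which is $\cS(\gt g)$ or $\cU(\gt g)$. Let $\cP$ be its image.

Each monomial of degree $n$ is a limit of elements of $\cU_\hbar$ of degree $n$. So $\cP$ is dense in $\widehat\cB$, and $\gr\cP=\cB$ for the weight filtration. Theorem~\ref{transfer}, applied to the span of $1,p_i,q_i$, gives $c(\cB)=c(\cQ)+r$. Also $c(\cP)\ge l(\cP)$ by \cite[Theorem~2]{VY} or by Theorem~\ref{quant}. Lemma~\ref{leading} now yields
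$$
\Dim\cQ+r-c(\cQ)=\Dim\cB-c(\cB)\le\Dim\cP-c(\cP)\le\tfrac12\rk\cP .
$$
It remains to prove that
\begin{equation}\label{rkP}
\rk\cP\le\rk\cQ+2r .
\end{equation}

$\bullet$ \ Let $\epsilon=0$. The determinants $\det(\{f_i,g_j\})$ of size greater than $\rk\cB=\rk\cQ+2r$ vanish on $\cB$. By continuity they vanish on $\widehat\cB$, which gives \eqref{rkP}.

$\bullet$ \ Let $\epsilon=1$. We apply (R3) to a bimodule; the use of this inequality for $W$-algebras goes back to Premet \cite{Pr}. Put $Z=Z(\cQ)$ and $\cQ'=Z\cQ$. Define $\cB'\subset\widehat{\cB'}$ using $\cQ'$ in place of $\cQ$. Then $\cP':=Z\cP$ is dense in $\widehat{\cB'}$ and is a quotient of $\cU(\gt g\otimes Z)$.

The left module $E=\bA_r/\sum\bA_rp_i$ and the right module $E'=\bA_r/\sum p_i\bA_r$ are faithful. Both have the basis $q^\alpha$ and are graded by non-negative weights. So a given vector is killed by all elements of sufficiently low weight, and $\widehat{\cB'}$ acts faithfully on $E\otimes\cQ'$ from the left and on $\cQ'\otimes E'$ from the right. Hence
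$$
N:=E\otimes\cQ'\otimes E'
$$
is a $\cP'$-bimodule. It is generated by $1\otimes1\otimes1$ over $\cB'$ and, by density, over $\cP'$.

The action of $\cQ'\otimes_Z\cQ'^{\,\rm op}$ on $\cQ'$ is faithful. Otherwise its kernel would contain an element $a\otimes b\ne0$ by (R2), although $ab\ne0$. Suppose that $\sum a_i\otimes b_i\in\cP'\otimes_Z\cP'^{\,\rm op}$ kills $N$. Write $a_i$ and $b_i$ as matrices $(a_i^{\alpha\beta})$ and $(b_i^{\gamma\delta})$ over $\cQ'$ in the bases of $E$ and $E'$. Then $\sum_i a_i^{\alpha\beta}\otimes b_i^{\gamma\delta}=0$ for all indices. The matrix entries are $Z$-linear and jointly injective on $\cP'$, so $\sum a_i\otimes b_i=0$. Thus $N$ is faithful.

Filter $N$ by the total degree, using the Kazhdan filtration $Z\cQ_n$ of $\cQ'$. Since $\deg q_i\ge1$, Corollary~\ref{rank} gives $\dim_ZN_n\le n^{\rk\cQ+2r+o(1)}$. The element $p_i$ acts on $E$ and $E'$ as $\pm\partial/\partial q_i$, changing degrees by $-\deg q_i<\deg p_i$. Hence a monomial of degree at most $k$ maps $N_n$ to $N_{n+k}$. The image in $\cP$ of an element of $\gt g$ is a series in monomials of bounded degree. Consequently $\Dim_ZN\le\rk\cQ+2r$. By (R3) for $(\gt g\oplus\gt g)\otimes Z$, we get $\Dim_Z\cP'\le\rk\cQ+2r$.

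Finally, $Z(\cP')$ contains both $Z(\cP)$ and $Z$. The algebra $\Quot\cP\otimes_{Z(\cP)}Z(\cP')$ is simple and therefore embeds into $\Quot\cP'$. So elements of $\cP$ that are linearly independent over $Z(\cP)$ are linearly independent over $Z$. By Corollary~\ref{rank}, $\rk\cP\le\Dim_Z\cP'$, and \eqref{rkP} follows.

For the last assertion of the theorem, recall that $\Dim\cW_\epsilon=\dim\gt g_e$ and that the centre of $\cS(\gt g)$ or $\cU(\gt g)$ embeds into the centre of $\cW_\epsilon$.
\end{proof}

\section{The semisimple case}\label{ss}

We return to an arbitrary field $\fk$ of characteristic zero. Let $\gt g$ be semisimple. For $a\in\gt g^*$, let $\mathcal F_a$ be the set of all iterated derivatives, in the direction $a$, of the homogeneous generators of $\cS(\gt g)^{\gt g}$. We need two known properties of this set.

\begin{itemize}
\item[(S1)] For each coadjoint orbit $O\subset\gt g^*\otimes\overline\fk$, there is $a\in\gt g^*$ such that $\mathcal F_a$ contains $\frac12\dim O$ functions that are algebraically independent on $O$. This combines Bolsinov's criterion \cite{Bol} with Elashvili's conjecture, now a theorem \cite{CM}; see \cite[Section~3]{VY}.
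\item[(S2)] For each $a\in\gt g^*$, the elements of $\mathcal F_a$ are symbols of pairwise commuting elements of $\cU(\gt g)$. This is Rybnikov's theorem \cite{Ryb}; see \cite[Section~3]{Y} for arbitrary ground fields.
\end{itemize}

\begin{prop}\label{semisimple}
If $\gt g$ is semisimple and $\cP=\cU(\gt g)/I$ is prime, then $c(\cP)\ge l(\cP)$.
\end{prop}

\begin{proof}
Let $C\subset\cP$ be the image of the centre of $\cU(\gt g)$. Put $K=\Quot C\subset Z(\cP)$ and $s=\trdeg K$. The $K$-algebra $K\cP$ is a prime quotient of $\cU(\gt g\otimes K)$. Computing $l$ and $c$ for it over $K$, we have $l(\cP)\le l(K\cP)+s$ by Lemma~\ref{groebner}. We also have $c(\cP)\ge c(K\cP)+s$: clear denominators in a commuting family and add a transcendence basis of $C$. Thus we may assume that $C=\fk$.

Then $\cP$ has finite length as a bimodule \cite{BG}, and its isotypic components for the adjoint action are finite-dimensional by Kostant's theorem \cite[Chapter~8]{Dix}. Both properties descend from $\overline\fk$ to $\fk$. Being prime, $\cP$ has a smallest non-zero ideal $J$, and $J=J^2$. For $\zeta\in Z(\cP)$, the ideal $\{b\in\cP\mid\zeta b\in\cP\}$ contains $J$, whence $\zeta J=(\zeta J)J\subset J$. Multiplication by $\zeta$ preserves the isotypic components of $J$, so $\zeta$ is algebraic over $\fk$. Hence $l(\cP)=\frac12\Dim\cP$.

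The zero set of $\gr I$ over $\overline\fk$ has dimension $\Dim\cP$ and is a union of nilpotent orbits. There are finitely many of these, so it contains an orbit $O$ of dimension $2l$, where $l=l(\cP)$. By (S1) and (S2), there are commuting $f_1,\ldots,f_l\in\cU(\gt g)$ whose symbols are algebraically independent on $O$. If $F(f_1,\ldots,f_l)\in I$ for a non-zero polynomial $F$, then the highest weighted homogeneous part of $F$, evaluated at the symbols, lies in $\gr I$ and vanishes on $O$. This is impossible. So the $f_i$ remain algebraically independent in $\cP$.
\end{proof}

\section{Auxiliary results}\label{aux}

We first establish the upper bound in Theorem~\ref{quant}. The two lemmas that follow it prepare the proof of Theorem~\ref{transfer}.

\begin{lm}\label{upper}
If $\gt g$ is algebraic and $\cP$ is a prime quotient of $\cU(\gt g)$, then $c(\cP)\le l(\cP)$.
\end{lm}

\begin{proof}
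Let $A\subset\cP$ be a polynomial algebra in $r$ variables, $Q=\Quot\cP$, and $Z=Z(\cP)$. The commutative Noetherian ring $ZA$ has a minimal prime $\gt p$ with $\gt p\cap A=0$, because $A$ is a domain. Let $L$ be an algebraic closure of $\Quot(ZA/\gt p)$. The localisation $Q_{\gt p}$ of the left $ZA$-module $Q$ contains $(ZA)_{\gt p}$ and is killed by a power of $\gt p$. Hence $Q_{\gt p}\ne\gt pQ_{\gt p}$ and $L\otimes_{ZA}Q\ne0$.

Let $N\subset L\otimes_{ZA}Q$ be the right $(L\otimes_ZZ\cP)$-module generated by $1\otimes1$. It is non-zero. By (R2), a non-zero ideal of $L\otimes_ZZ\cP$ contains a regular element of $\cP$, and such an element acts invertibly on $L\otimes_{ZA}Q$. So $N$ is faithful. Elements of $\cP$ whose images in $N$ are linearly independent over $L$ are left linearly independent over $A$. By \eqref{count}, $\Dim_LN\le\Dim\cP-r$. Corollary~\ref{rank} and (R3) give $\rk\cP\le2(\Dim\cP-r)$, that is, $r\le l(\cP)$.
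\end{proof}

\begin{lm}\label{limit}
Let $\cP$ be a classical algebra or a quantum domain, and let $\partial$ be a locally nilpotent derivation of its product and bracket. Let $A\subset\cR\subset\cP$ be subalgebras, where $A$ is commutative and $\partial\cR\subset\cR$. Then there is a $\partial$-stable commutative subalgebra $A_\infty\subset\cR$ with $\Dim A_\infty\ge\Dim A$.
\end{lm}

\begin{proof}
Let $t$ be a central variable. Then $\exp(t\partial)$ is an automorphism of $\cP[t]$, and $\widetilde A:=\exp(t\partial)(A[t])$ is a commutative subalgebra of $\cR[t]$ containing $t$. Let $A_\infty$ consist of $0$ and the leading coefficients of the elements of $\widetilde A$. It is a commutative subalgebra of $\cR$.

We have $(\partial-\frac{d}{dt})\circ\exp(t\partial)=-\exp(t\partial)\circ\frac{d}{dt}$, so $\widetilde A$ is stable under $\partial-\frac d{dt}$. This operator takes $bt^n+\ldots$ to $(\partial b)t^n+\ldots$, where the dots stand for lower powers of $t$. Hence $A_\infty$ is $\partial$-stable.

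Filter $\cP[t]$ by the degree in $t$. Then $\gr\cP[t]=\cP[t]$ and $\gr\widetilde A\subset A_\infty[t]$. Lemma~\ref{leading} gives $\Dim A_\infty+1\ge\Dim\widetilde A=\Dim A+1$.
\end{proof}

The next lemma belongs to the structure theory of nilpotent Lie algebras, see \cite[4.7]{Dix} and \cite{Ve}. We include a proof covering both settings.

\begin{lm}\label{nil}
Let $\cN$ be a classical algebra or a quantum domain generated by a nilpotent Lie subalgebra $\gt n$. Let $C$ be its centre and $K=\Quot C$. Then $K\cN\cong\bA_k\otimes K$, where $2k=\rk\cN$. Suppose that $\gt n=\gt n'\oplus\fk x$ with an ideal $\gt n'$, and let $\cN',C',K',k'$ be the corresponding objects for $\gt n'$. Then one of the following holds:
\begin{itemize}
\item[(a)] $k=k'+1$;
\item[(b)] $k=k'$, and $ax-b\in C$ for some $a,b\in\cN'$ with $a\ne0$.
\end{itemize}
\end{lm}

\begin{proof}
If $K\cN$ is generated over $K$ by $k$ pairs satisfying the relations of $\bA_k$, then it is isomorphic to $\bA_k\otimes K$ and $\rk\cN=2k$; in the quantum case use Corollary~\ref{rank}. We construct such pairs by induction on $\dim\gt n$. The derivation $\partial=\{x,\cdot\}$ is locally nilpotent on $\cN'$ and preserves $C'$.

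Suppose that $\partial C'=0$. Then $C'\subset C$, and $\partial$ is a $K'$-linear derivation of $\bA_{k'}\otimes K'$. So it coincides there with $\{a^{-1}b,\cdot\}$ for some $0\ne a\in C'$ and $b\in\cN'$. The element $u=ax-b$ commutes with $\cN'$. Since $0=\{u,u\}=a\{u,x\}$, it lies in $C$. As $x=a^{-1}(u+b)$, the pairs chosen for $\cN'$ generate $K\cN$ over $K$. This is case (b).

Otherwise choose $y\in C'$ with $a:=\partial y\ne0$ and $\partial a=0$. Then $a\in C$. The element $q=a^{-1}y$ is central in $\cN'[a^{-1}]$, and $\partial q=1$. Hence $\pi=\sum_{i\ge0}(-q)^i\partial^i/i!$ is a homomorphism, for the product and the bracket, of $\cN'[a^{-1}]$ onto the kernel $\cM$ of $\partial$ in this algebra. Taylor's formula gives $\cN'[a^{-1}]=\cM[q]$. We have $\cM=\pi(\cN')[a^{-1}]$, and the domain $\pi(\cN')$ is generated by $\pi(\gt n')$. By induction, after its centre is inverted, $\cM$ is generated over the resulting field by some number $j$ of pairs. The algebra $\cM$ commutes with $x$ and $q$, so its centre lies in $K\cap K'$. Therefore these $j$ pairs generate $K'\cN'$ over $K'$, and together with the pair $(x,q)$ they generate $K\cN$ over $K$. This is case (a).
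\end{proof}

\section{The inductive arguments}\label{ind}

\begin{proof}[Proof of Theorem~\ref{transfer}]
By Engel's theorem $\gt n$ is nilpotent. We use the notation of Lemma~\ref{nil} for $\cN=\cP(\gt n)$, so that $\rk\cN=2k$.

Let $A\subset\cP^{\gt n}$ be a commutative subalgebra. Choose $0\ne z\in C$ such that all $zp_i$ and $zq_i$ lie in $\cN$. The elements $zq_1,\ldots,zq_k$ commute with each other and with $A[z]$. The derivation $\{zp_i,\cdot\}$ kills $A[z]$ and takes $zq_j$ to $\delta_{ij}z^2$. So the $zq_j$ are algebraically independent over $A[z]$, and $c(\cP)\ge c(\cP^{\gt n})+k$.

We prove that $c(\cP^{\gt n})\ge c(\cP)-k$ by induction on $\dim\gt n$, the case $\gt n=0$ being trivial. Write $\gt n=\gt n'\oplus\fk x$ with an ideal $\gt n'$, and put $\partial=\{x,\cdot\}$. The algebra $\cP^{\gt n'}$ is $\partial$-stable and contains a commutative subalgebra $A$ with $\Dim A\ge c(\cP)-k'$. By Lemma~\ref{limit}, we may assume that $A$ is $\partial$-stable. If $\partial A=0$, then $A\subset\cP^{\gt n}$, which suffices because $k\ge k'$.

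Otherwise choose $y\in A$ with $\partial y\ne0$ and $\partial^2y=0$. Let $A^\partial\subset\cP^{\gt n}$ be the kernel of $\partial$ in $A$. After $\partial y$ is inverted, $A$ becomes a polynomial ring in $y$ over $A^\partial[(\partial y)^{-1}]$. Hence $\Dim A^\partial=\Dim A-1$.

$\bullet$ \ In case (a) of Lemma~\ref{nil}, we already have $\Dim A^\partial\ge c(\cP)-k$.

$\bullet$ \ In case (b), the element $u=ax-b\in C$ lies in $\cP^{\gt n}$ and commutes with $A^\partial$. Since $y$ commutes with $\cN'$, we have $\{u,y\}=a\,\partial y$. This element is non-zero and commutes with $u$. Suppose that $F(u)=0$ for a non-zero polynomial $F$ over $A^\partial$, chosen of minimal degree. Then $0=\{F(u),y\}=F'(u)\,a\,\partial y$, so $F'(u)=0$, a contradiction. Thus $\Dim A^\partial[u]=\Dim A\ge c(\cP)-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
In view of Lemma~\ref{upper}, only the inequality $c(\cP)\ge l(\cP)$ needs proof. Replace $\gt g$ by the sum of $\fk$ and its image in $\cP$. Then $\cP$ is generated by a Lie subalgebra $\gt g$ containing $1$. We use induction on $\dim\gt g$, over all ground fields at once. Put $d=\Dim\cP$, $z=\trdeg Z(\cP)$, and $Q=\Quot\cP$.

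$\bullet$ \ Suppose that $\gt g$ has a commutative ideal $\gt h\supsetneq\fk$. Let $C\subset\cP$ be the subalgebra generated by $\gt h$. If $J$ is an $\ad\gt g$-stable ideal of $C$, then $J\cP$ is a two-sided ideal of $\cP$. So $C$ is a domain by (R1). For $b\in C$ we have $[b,\gt g]\subset C$, and hence $\ad b$ is locally nilpotent on $\cP$. It follows that $C\setminus\{0\}$ is a left and right Ore set \cite[Chapter~4]{KL}. The elements killed on the left by some member of this set form an ideal. Being finitely generated as a right ideal, it is killed by a single member, and so it is zero because $\cP$ is prime. The same holds on the other side. Thus $K:=\Quot C$ lies in $Q$, and $K\cP$ is a prime algebra, the localisation of $\cP$ at $C\setminus\{0\}$. Put $s=\trdeg K$.

The left $K$-space $K\gt g$ is closed under commutators, and $[K\gt g,K]\subset K$. Let $\tg$ be the centraliser of $K$ in $K\gt g$. It is a Lie algebra over $K$ containing $1$. We have $[K\gt g,\tg]\subset\tg$ and
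$$
\dim_K\tg\le\dim\gt g-\dim\gt h+1<\dim\gt g .
$$
The space $\tg$ is the common kernel of the $K$-linear functions $y\mapsto[y,h]$, $h\in\gt h$. Therefore we can choose $h_1,\ldots,h_k\in\gt h$ and $y_1,\ldots,y_k\in K\gt g$ such that
$$
[y_i,h_j]=\delta_{ij},\qquad K\gt g=\tg\oplus Ky_1\oplus\ldots\oplus Ky_k .
$$
Let $\tP$ be the $K$-algebra generated by $\tg$. Reordering factors, we get
\begin{equation}\label{pbw}
(K\gt g)^n\subset\sum_{|\alpha|\le n}\tg^{\,n}y^\alpha,\qquad K\cP=\sum_\alpha\tP y^\alpha,
\end{equation}
where the $y^\alpha$ are ordered monomials. On such sums, $[\,\cdot\,,h_j]$ acts as $\partial/\partial y_j$. Consequently the second sum is direct, $\tP$ is the centraliser of $K$ in $K\cP$, and every non-zero ideal of $K\cP$ has a non-zero intersection with $\tP$.

If $J$ is an ideal of $\tP$ stable under all $\ad y_i$, then $J\cdot K\cP$ is a two-sided ideal of $K\cP$. Hence $\tP$ is prime by (R1). Let $\tilde d$ and $\tilde z$ be the numbers $d$ and $z$ for $\tP$, computed over $K$. By \eqref{pbw} and Lemma~\ref{groebner},
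\begin{equation}\label{d}
d\le s+\tilde d+k .
\end{equation}

Since the sum in \eqref{pbw} is direct, a regular element of $\tP$ has zero right annihilator in $K\cP$ and is invertible in $Q$. Thus $\Quot\tP\subset Q$. Let $\zeta\in Z(\cP)$. The ideal $\{b\in K\cP\mid\zeta b\in K\cP\}$ meets $\tP$ in a non-zero ideal, so it contains a regular element $b$ of $\tP$. As $\zeta b$ commutes with $K$, it lies in $\tP$. This proves that $Z(\cP)\subset Z(\tP)$. The elements $h_1,\ldots,h_k$ also lie in $Z(\tP)$, and the derivations $\ad y_i$ show that they are algebraically independent over $Z(\cP)$. Hence
\begin{equation}\label{z}
z+k\le s+\tilde z .
\end{equation}
Adding \eqref{d} and \eqref{z}, we obtain $l(\cP)\le l(\tP)+s$.

By induction, $\tP$ contains at least $l(\tP)$ commuting elements that are algebraically independent over $K$. Multiplied by a suitable non-zero element of $C$, they lie in $\cP$. Together with a transcendence basis of $C$, they form the required family.

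$\bullet$ \ Assume from now on that every commutative ideal of $\gt g$ lies in $\fk$. Let $\gt u$ be the largest nilpotent ideal of $\gt g$. By \cite[4.6.2]{Dix}, see also \cite[Section~4]{VY}, either $\gt u=\fk$ or $\gt u$ is a Heisenberg algebra with centre $\fk$.

In the second case, $\gt u$ generates a Weyl algebra $\bA_m\subset\cP$ with $m\ge1$. Let $\gt u^2$ be the span of the products of two elements of $\gt u$, and let $\tg$ be the centraliser of $\gt u$ in the Lie algebra $\gt g+\gt u^2$. Every derivation of $\gt u$ that kills $1$ is the commutator with an element of $\gt u^2$. So $\gt g+\gt u^2=\tg+\gt u^2$. Since $\tg\cap\gt u^2=\fk$, we have $\dim\tg\le\dim\gt g-2m$. Let $\tP$ be the algebra generated by $\tg$. As $\bA_m$ is central simple, $\cP=\bA_m\otimes\tP$, and the ideals of $\cP$ are the $\bA_m\otimes J$ with $J$ an ideal of $\tP$. Thus $\tP$ is prime and $d=\Dim\tP+2m$. The argument used in the previous case shows that $Z(\cP)\subset Z(\tP)$. Therefore $l(\cP)\le l(\tP)+m$. A complete family in $\tP$ exists by induction, and we add $q_1,\ldots,q_m$ to it.

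$\bullet$ \ Finally, let $\gt u=\fk$. The radical $\gt r$ of $\gt g$ satisfies $[\gt g,\gt r]\subset\gt u$. So $\gt r$ is nilpotent, and $\gt r=\fk$. Then $\cP$ is generated by a semisimple Levi subalgebra of $\gt g$, possibly zero, and Proposition~\ref{semisimple} completes the proof.
\end{proof}

\end{document}
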